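\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cex}[thm]{Counterexample}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sma}{\wedge}
\newcommand{\htp}{\simeq}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\bPhi}{\bar{\Phi}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Wirthm\"uller isomorphism and fixed point sets]
{The Wirthm\"uller isomorphism and Poincar\'e duality on fixed point sets}
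\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group. May and Sigurdsson proved that, for a
$G$-bundle $f$ with smooth closed fibers, the right adjoint $f_*$ of base
change is an invertible twist of the left adjoint $f_!$. We determine all
$G$-maps for which this holds after every base change. Three conditions on
each homotopy fiber $M$ are necessary and sufficient: the equivariant chain
complex of $M$ is finitely dominated; every fixed point set $M^H$ is a
Poincar\'e space; and, when $K$ is normal of odd prime index in $H$, no
orientation-reversing loop in $M^H$ is contractible in $M^K$. The first
condition alone is equivalent to the existence of a twist that need not be
invertible. The third is redundant if and only if $G$ is a finite $2$-group.
As a consequence, the Wirthm\"uller isomorphism holds for continuous actions
on closed manifolds whose fixed point sets are manifolds.
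\end{abstract}

\maketitle
\tableofcontents

\section*{Prologue}

Which maps satisfy a Wirthm\"uller isomorphism? Let $G$ be a compact Lie
group and let $f\colon A\rtarr B$ be a $G$-map. Pullback of parametrized
$G$-spectra along $f$ has a left adjoint $f_!$, which is homology along the
fibers, and a right adjoint $f_*$, which is cohomology along the fibers. May
and Sigurdsson \cite[\S16.3]{MS1} constructed an equivalence
\[ f_*Y\htp f_!(Y\sma C), \]
with $C$ invertible, when $f$ is a bundle whose fiber is a smooth closed
manifold and whose structure group is a compact Lie group acting smoothly.
It contains the classical Wirthm\"uller and Adams isomorphisms. Their proof
depends on tubular neighborhoods, but their conclusion is homotopy invariant.
Our purpose is to replace their hypotheses by necessary and sufficient
conditions.

For the trivial group, the answer is that the fibers must satisfy Poincar\'e
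duality \cite{Klein}. In general, all fixed point sets of the fibers must do
so, and it is known that this is not enough. One might expect the missing
condition to be a sequence of gluing obstructions in the Tate cohomology of
Weyl groups. We prove that it is a condition on loops. A finitely dominated
$G$-space $M$ satisfies the Wirthm\"uller isomorphism if and only if its fixed
point sets are Poincar\'e spaces and, whenever $K$ is normal of odd prime index
in $H$, no orientation-reversing loop in $M^H$ becomes contractible in $M^K$.
We also identify the exact finiteness condition, so that our main result,
Theorem \ref{main}, applies to arbitrary maps. The following example shows
the condition on loops at work.

\begin{cex}\label{jones}
Suppose that $G$ is not a finite $2$-group, so that it contains a subgroup
$C_p$ of odd prime order. By a theorem of Jones \cite{Jones}, every finite
$\bF_p$-acyclic complex is the fixed point set of a finite contractible
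$C_p$-CW complex. Let $J$ be such a complex with $J^{C_p}=\mathbb{R}P^2$, and
let $M=G\times_{C_p}J$. Then $M\htp G/C_p$ nonequivariantly,
$M^{C_p}=WC_p\times\mathbb{R}P^2$, where $WC_p$ is the Weyl group, and $M^H$ is
empty unless $H$ is subconjugate to $C_p$. Thus $M$ is a finite $G$-CW
complex all of whose fixed point sets have the homotopy types of closed
manifolds. However, the orientation-reversing loop in $\mathbb{R}P^2$ is
contractible in $M$, so the Wirthm\"uller isomorphism fails.
\end{cex}

There is only one candidate $D$ for the twist, and the problem is to show
that its fibers are compact $G$-spectra. Those fibers are built from path
spaces, so Smith theory does not apply to them directly. We reduce their
compactness to the statement that they satisfy the localization theorem for
elementary abelian subquotients of $G$. We then deduce that statement from
the localization theorem for $D$ as a whole, by following a Thom class.

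\smallskip
\emph{History.} The isomorphism for orbits is due to Wirthm\"uller and to
Lewis and May \cite[II\S6]{LMS}, and a version for smooth families is due to
Hu \cite{Hu}. Costenoble--Waner duality \cite{CW}, \cite[Chapter 18]{MS2}
gives a twist, not necessarily invertible, for finitely dominated fibers.
Cnossen \cite{Cn} developed this systematically under the name of twisted
ambidexterity. Hilman, Kirstein, and Kremer \cite{HKK1} call a $G$-space
$G$-Poincar\'e if the twist is invertible. They proved that its fixed point
sets are then Poincar\'e spaces, and they used the theorem of Jones to show that
the converse fails for $G=C_p$. In \cite{HKK2} they characterized the finitely
dominated $C_p$-Poincar\'e spaces by requiring a certain cofiber of
parametrized spectra to be built from induced objects.

The closest earlier result is due to Kremer \cite[Theorem 1.1]{Kr}. For
finite $G$ and finitely dominated $M$, he gives a recursive criterion, which
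requires the cofiber of a map of functors to take compact objects to
$G$-spectra that are nilpotent for the family of proper subgroups. He verifies
it for aspherical Borel $G$-spaces with Poincar\'e fixed point sets
\cite[Theorem 1.2]{Kr}. Theorem \ref{main} decides in all cases whether that
criterion holds, and it needs neither $G$ nor $M$ to be finite.

Several of our tools are classical. The finiteness arguments follow Wall
\cite{Wall} and L\"uck \cite{Lueck}. The removal of one orbit type at a time
follows tom Dieck and Petrie \cite{tDP} and Krause \cite{Krause}. The reduction
to elementary abelian groups adapts Quillen \cite{Quillen} and Chouinard
\cite{Chouinard}. The use of localization in the presence of Poincar\'e duality
goes back to Bredon \cite{Bredon} and to Chang and Skjelbred \cite{CS}.

\smallskip
We state the theorems in \S1 and derive consequences in \S2. After
preliminaries in \S3, we settle the existence of a twist in \S4. We give the
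compactness criterion in \S5 and the Thom class argument in \S6, and we
combine them in \S7.

\section{The Wirthm\"uller isomorphism for arbitrary maps}

Throughout, $G$ is a compact Lie group, subgroups are closed, and $WH=NH/H$.
We take $G$-spaces up to weak equivalence, and all pullbacks and fibers are
homotopy pullbacks and homotopy fibers. We write $G\sS_B$ for the stable
$\infty$-category of genuine $G$-spectra over $B$, in the form used in
\cite[\S4]{Cn}: it is the limit, over the orbits $G/H\rtarr B$, of the
categories of $H$-spectra. Its unit, product, and internal hom are $S_B$,
$\sma$, and $F$, and $[-,-]$ denotes homotopy classes of maps. We omit $G$
when it is trivial, and $r$ always denotes a map to a point.

Each functor $f^*$ is closed symmetric monoidal and has adjoints $f_!$ and
$f_*$. The projection formula holds for $f_!$, and both adjoints commute with
base change. Since $G\sS_{G\times_HM}\htp H\sS_M$, a point $x\in B^H$, viewed as
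a map $x\colon G/H\rtarr B$, gives a fiber $H$-spectrum $Y_x=x^*Y$.
Equivalences and invertible objects are detected on these fibers.

We adapt a term of \cite{MS1} as follows.

\begin{defn}\label{Wobj}
A \emph{Wirthm\"uller object} for $f\colon A\rtarr B$ is an object
$C\in G\sS_A$ with the following property. For every pullback
$f'\colon A'\rtarr B'$ of $f$, with projection $g\colon A'\rtarr A$, there is a
natural equivalence $f'_*Y\htp f'_!(Y\sma g^*C)$ for $Y\in G\sS_{A'}$.
\end{defn}

No coherence is required, but there is a canonical choice \cite[\S3]{Cn}.
Let $\pi_1,\pi_2\colon A\times_BA\rtarr A$ be the projections, let $\Delta$ be
the diagonal, and define
\[ D_f=\pi_{1*}\Delta_!S_A. \]
The \emph{norm map} $\Nm$ is the composite of canonical maps
\[ f_!(Y\sma D_f)\rtarr f_!\pi_{1*}(\pi_1^*Y\sma\Delta_!S_A)
\rtarr f_*\pi_{2!}(\pi_1^*Y\sma\Delta_!S_A)\htp f_*Y. \]
Both $D_f$ and $\Nm$ commute with base change. We write $D_M$ for $D_r$ when
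$r\colon M\rtarr *$.

Let $\sO_M$ be the $\infty$-category of orbits over a $G$-space $M$. A
\emph{local coefficient system} on $M$ is a contravariant functor from the
homotopy category $h\sO_M$ to Abelian groups. A $G$-CW structure on $M$ gives
a chain complex $C_*(M)$ of free local coefficient systems, with one generator
for each cell $G/H\times D^n$; compare \cite{Lueck}. For trivial $G$ and
connected $M$, it is the chain complex of the universal cover.

\begin{defn}
A $G$-space $M$ is \emph{of type FP} if $C_*(M)$ is chain homotopy equivalent
to a bounded complex of finitely generated projectives.
\end{defn}

\begin{defn}
A nonequivariant space is a \emph{Poincar\'e space} if it is of type FP and
each of its path components $T$ has a character $w\in H^1(T;\bZ/2)$ and a class
$[T]\in H_n(T;\bZ^w)$, for some $n$, such that cap product with $[T]$ is an
isomorphism for all local coefficient systems. The character $w=w(T)$ is
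unique. A loop is \emph{orientation-reversing} if $w$ is nonzero on it.
\end{defn}

Note that the empty space is a Poincar\'e space. In the next two theorems,
$M$ runs through the fibers of $f$. The fiber over $b\in B$ is regarded as a
space with an action of the isotropy group $G_b$. The proofs are given in
\S4 and \S7.

\begin{thm}\label{exist}
A $G$-map $f\colon A\rtarr B$ has a Wirthm\"uller object if and only if each
fiber $M$ is of type FP as a $G_b$-space. In that case, every Wirthm\"uller
object is equivalent to $D_f$, and $\Nm$ is an equivalence for every pullback
of $f$.
\end{thm}

\begin{thm}[The Wirthm\"uller isomorphism theorem]\label{main}
A $G$-map $f\colon A\rtarr B$ has an invertible Wirthm\"uller object if and
only if each fiber $M$ satisfies the following conditions.
\begin{enumerate}[(i)]
\item $M$ is of type FP as a $G_b$-space.
\item $M^H$ is a Poincar\'e space for every $H\subset G_b$.
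\item If $H\subset G_b$ and $K$ is a normal subgroup of odd prime index in $H$,
then no orientation-reversing loop in $M^H$ is contractible in $M^K$.
\end{enumerate}
Given (i) and (ii), condition (iii) is equivalent to the following one.
\begin{enumerate}
\item[(iii$'$)] For all such $K\subset H$, the character $w(M^K)$ restricts to
$w(M^H)$.
\end{enumerate}
\end{thm}

Stability under base change holds in \cite{MS1}, since pullbacks of bundles
are bundles, and it is part of the definitions in \cite{Cn,HKK1}. The next
result, proven in \S4, shows that it is often automatic.

\begin{prop}\label{bare}
Suppose that $C$ is invertible and that $f_*$ and $f_!(-\sma C)$ are
isomorphic as functors on homotopy categories. If $B$ is a point, or if the
fibers of $f$ are of type FP, then $C$ is a Wirthm\"uller object for $f$.
\end{prop}

We do not know whether the hypothesis on $B$ or on the fibers can be omitted
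from this proposition.

\section{Topological manifolds and other examples}

Condition (i) holds for finitely dominated $G$-spaces, such as finite
$G$-CW complexes and compact $G$-ENRs. It does not follow from (ii) and (iii),
as the example $M=EG$ shows for nontrivial $G$. It does follow under mild
bounds, by the following result, which is proven in \S4.

\begin{prop}\label{bounded}
Let $M$ be a finite dimensional $G$-CW complex with finitely many orbit types.
If every $M^H$ is of type FP, then $M$ is of type FP as a $G$-space.
\end{prop}

Since (iii) involves only loops, it can often be read off.

\begin{cor}\label{auto}
Let $M$ be a $G$-space of type FP whose fixed point sets are Poincar\'e spaces.
Then $M\rtarr *$ has an invertible Wirthm\"uller object in each of the following
cases.
\begin{enumerate}[(a)]
\item $G$ is a finite $2$-group.
\item Every $M^H$ is orientable.
\item Every inclusion $M^H\rtarr M$ is injective on fundamental groups, for all
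choices of basepoint.
\end{enumerate}
Conversely, if $G$ is not a finite $2$-group, then there is a finite $G$-CW
complex with Poincar\'e fixed point sets that has no invertible Wirthm\"uller
object.
\end{cor}

\begin{proof}
Condition (iii) is vacuous in cases (a) and (b). In case (c), a loop in $M^H$
that is contractible in $M^K$ is already contractible in $M^H$. The converse is
Counterexample \ref{jones}.
\end{proof}

Case (c) contains \cite[Theorem 1.2]{Kr}, since the inclusions of fixed point
sets in an aspherical Borel $G$-space have discrete fibers
\cite[Lemma 3.2]{Kr}.

By a \emph{closed topological $G$-manifold} we mean a $G$-space $M$ such that
$M^H$ is a closed topological manifold for every $H$, with components of
possibly different dimensions. The action need not be locally linear, and the
fixed point sets need not be locally flat.

\begin{cor}\label{top}
If each fiber of $f$ is equivalent to a closed topological $G_b$-manifold,
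then $f$ has an invertible Wirthm\"uller object.
\end{cor}

\begin{proof}
A closed topological $G$-manifold $M$ has finitely many orbit types and is a
compact $G$-ENR by Jaworowski's criterion \cite{Jaw}; see \cite[\S2]{Khan}.
This gives (i), and (ii) is clear. For (iii), let $N$ be the orientation double
cover of $M^K$. The group $H/K$ acts on $N$. Since its order $p$ is odd,
$N^{H/K}$ is the full preimage of $M^H$. By Smith theory, the fixed point set of
a $C_p$-action on an orientable manifold is orientable mod $p$
\cite[Chapter V]{Borel}. Therefore the manifold $N^{H/K}$ is orientable. A loop
in $M^H$ that is contractible in $M^K$ lifts to a loop in $N^{H/K}$, so it
preserves orientation.
\end{proof}

This includes the bundles of \cite[\S16.3]{MS1}. Taking $Y=S_M$, we also obtain
Atiyah duality for closed topological $G$-manifolds: the dual of
$\Sigma^\infty M_+$ is the Thom spectrum $r_!D_M$ of an invertible $G$-spectrum
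over $M$.

\section{Compact objects and geometric fixed points}

For $x\in M^H$, we call $S^x=x_!S_{G/H}$ a \emph{cell of type $H$}. Since
$[S^x,Y]=\pi_0^H(Y_x)$, the cells are compact generators of $G\sS_M$. The
compact objects form the thick subcategory that they generate. When $M=*$,
compact is equivalent to dualizable.

For $K$ normal in $H\subset G$, we may restrict to $H$, pull back to $M^K$, and
take geometric fixed points fiberwise. This gives a functor
\[ \Phi^K\colon G\sS_M\rtarr (H/K)\sS_{M^K}; \]
compare \cite{HKK1}. It is symmetric monoidal and preserves colimits. It takes
the fiberwise suspension spectrum of $T\rtarr M$ to that of $T^K\rtarr M^K$, and
it commutes with the functors $f^*$ and $f_!$. It preserves compact objects,
because $(G/L)^K$ is a closed smooth $H/K$-manifold and hence a finite $H/K$-CW
complex \cite{Illman}. In particular, restriction to subgroups preserves
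compact objects.

When no group $H$ is named, $\Phi^KY$ denotes the nonequivariant spectrum over
$M^K$. These functors jointly detect equivalences. Taking $H=NK$, we see that
$\Phi^KY$ is the pullback of a spectrum $\bPhi^KY$ over the Borel construction
\[ M(K)=(M^K)_{hWK}. \]

A \emph{family} is a set of subgroups that is closed under conjugation and
passage to subgroups. It is \emph{finitely generated} if it is the smallest
family containing some finite set. We write $\sP$ for the family of proper
subgroups. We say that $Y$ is \emph{supported on $\sF$} if $\Phi^HY\htp *$ for
$H\notin\sF$. This means that $E\sF_+\sma Y\htp Y$ or, equivalently, that $Y$ is
in the localizing subcategory generated by the cells with types in $\sF$.

\begin{lem}\label{fg}
\begin{enumerate}[(i)]
\item A compact object that is supported on $\sF$ is supported on a finitely
generated subfamily of $\sF$.
\item There is no infinite strictly decreasing sequence of finitely generated
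families.
\end{enumerate}
\end{lem}

\begin{proof}
The object in (i) lies in the thick subcategory generated by finitely many
cells with types in $\sF$. For (ii), the ordinal
$\rho(H)=\omega\cdot\dim H+|\pi_0H|$ decreases on passage to a proper subgroup.
Assign to a finitely generated family the natural sum of the ordinals
$\omega^{\rho(H)}$ over its maximal conjugacy classes. On passage to a smaller
such family, some maximal classes are removed and are replaced by finitely many
classes properly subconjugate to them. The sum therefore decreases.
\end{proof}

\begin{lem}\label{stratum}
Let $H$ be a maximal member of a family $\sF$, and let $\sF'$ be the family
obtained by deleting the conjugates of $H$. Let $Y\in G\sS_M$ be supported on
$\sF$.
\begin{enumerate}[(i)]
\item If $Y$ is compact, then $\bPhi^HY$ is compact in $\sS_{M(H)}$.
\item If $\bPhi^HY$ is compact, then there is a compact object $Z$ supported on
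$\sF$ and a map $Z\rtarr Y\vee\Sigma Y$ whose cofiber is supported on $\sF'$.
\item For all $X$ and $X'$ in $G\sS_M$, the functor $\Phi^G$ induces a bijection
\[ [X,\tilde E\sP\sma X']\cong[\Phi^GX,\Phi^GX']. \]
If $X$ is compact, the left side is $\colim_V[X,S^V\sma X']$, where $V$ runs
through the representations with $V^G=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\bPhi^H$ annihilates the cells with types in $\sF'$. Since
$(G/H)^H=WH$, it takes a cell $S^x$ of type $H$ to the cell at the image of $x$
in $M(H)$. This proves (i).

Consider the Verdier quotient of the objects supported on $\sF$ by those
supported on $\sF'$. It is compactly generated by the cells of type $H$. Since
$\sF'$ restricts to the family of proper subgroups of $H$, the graded group of
maps $S^x\rtarr Y$ in the quotient is
\[ \pi_*^H(\tilde E\sF'\sma Y_x)=\pi_*(\Phi^HY_x). \]
This is also the graded group of maps $\bPhi^HS^x\rtarr\bPhi^HY$. Therefore
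$\bPhi^H$ is an equivalence from the quotient to $\sS_{M(H)}$. The case $H=G$
gives (iii), since $\tilde E\sP=\colim_VS^V$.

For (ii) we use Neeman's localization theorem \cite[Theorem 2.1]{Neeman} for
the quotient of a compactly generated category by a subcategory generated by
compact objects. It states that if $Y$ is compact in the quotient, then there is
a map from a compact object to $Y\vee\Sigma Y$ that becomes an isomorphism in
the quotient.
\end{proof}

We also need Wall's finiteness argument. Let $\sC$ be a small $\infty$-category
and let $X$ be a presheaf of spectra on $\sC$ that is uniformly bounded below.
Spectra over a space are the case when $\sC$ is a groupoid. A cell structure on
$X$ gives a chain complex $C_*(X)$ of free presheaves of Abelian groups on
$h\sC$. It computes $H^q(X;L)=[X,\Sigma^qHL]$ for presheaves $L$ of Abelian
groups. We say that $X$ has \emph{finite type} if, for each $k$, there is a map
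from a compact object to $X$ with $k$-connected cofiber.

\begin{lem}\label{wall}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $X$ is compact.
\item $C_*(X)$ is equivalent to a bounded complex of finitely generated
projectives.
\item $X$ has finite type, and there is an $n$ such that $H^q(X;L)=0$ for all
$q>n$ and all finitely generated $L$.
\end{enumerate}
If they hold, then $n$ can be chosen so that $H^q(X;L)=0$ for all $q>n$ and all
$L$.
\end{lem}

\begin{proof}
Clearly (a) implies (b). Assume (b). The bound on cohomology is immediate. The
lowest homotopy presheaf of $X$ is the lowest homology of $C_*(X)$, so it is
finitely generated. We can kill it with finitely many cells, and the cofiber
again satisfies (b). Iteration shows that $X$ has finite type.

Assume (c). Finite type implies that $H^q(X;-)$ commutes with filtered colimits,
so the vanishing holds for all $L$. Choose $Z\rtarr X$ with $Z$ compact and with
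$(n+1)$-connected cofiber $X'$. The groups $H^q(X;\pi_qX')$ and
$H^{q-1}(X;\pi_qX')$ vanish for all $q$, so the Postnikov tower of $X'$ gives
$[X,X']=0$. Thus $X$ is a retract of $Z$.
\end{proof}

\begin{lem}\label{type}
Let a compact Lie group $Q$ act on a space $T$, and let $X\in\sS_{T_{hQ}}$.
\begin{enumerate}[(i)]
\item Let $U$ be a finite $Q$-CW complex. If the pullback of $X$ to $T_{hQ'}$ is
compact for each isotropy group $Q'$ of $U$, then $U_+\sma X$ is compact.
\item If the pullback of $X$ to $T$ is compact, then $X$ is bounded below and
has finite type.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Q/Q'_+\sma X\htp\pi_!\pi^*X$, where $\pi\colon T_{hQ'}\rtarr T_{hQ}$,
and $\pi_!$ preserves compact objects. This gives (i). For (ii), $X$ is bounded
below because its pullback is, and we apply (i) to highly connected finite free
$Q$-CW complexes $U$.
\end{proof}

\section{The existence of Wirthm\"uller objects}

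The following is a form of Costenoble--Waner duality
\cite[\S\S18.1--18.2]{MS2}. We recall how it follows from the case of orbits.

\begin{prop}\label{CW}
If $S_M$ is compact in $G\sS_M$, then $D_M$ is compact and the map
$\Nm\colon r_!(Y\sma D_M)\rtarr r_*Y$ is an equivalence for all $Y$.
\end{prop}

\begin{proof}
For $P\in G\sS_M$ and any $G$-space $B$, define
\[ T_P\colon G\sS_{B\times M}\rtarr G\sS_B,\qquad
T_P(Y)=\pi_{1*}F(\pi_2^*P,Y). \]
These functors commute with pullback in $B$. There are canonical maps
\[ Z\sma T_P(Y)\rtarr T_P(\pi_1^*Z\sma Y)\qquad\text{and}\qquad
g_!T_P(Y)\rtarr T_P((g\times\mathrm{id})_!Y) \]
for $Z\in G\sS_B$ and $g\colon B\rtarr B'$. Consider those $P$ for which these
maps are always equivalences and $T_P(\Delta_!S_M)$ is compact. They form a
thick subcategory.

If $P=S^x$ with $x\in M^H$, then $T_P(Y)\htp\rho_*(\mathrm{id}\times x)^*Y$,
where $\rho\colon B\times G/H\rtarr B$ is the projection. The Wirthm\"uller
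isomorphism for orbits gives $\rho_*\htp\rho_!(-\sma S^{-L})$, compatibly with
base change and smash products, where $L$ is the tangent bundle of $G/H$; see
\cite[Theorem 4.8]{Cn}. Hence the displayed maps are equivalences, and
$T_P(\Delta_!S_M)\htp x_!S^{-L}$ is compact. The thick subcategory therefore
contains all compact objects. For $P=S_M$, we have $T_P(\Delta_!S_M)=D_M$, and
$\Nm$ is a composite of instances of the two displayed maps.
\end{proof}

\begin{prop}\label{FP}
$S_M$ is compact in $G\sS_M$ if and only if $M$ is of type FP.
\end{prop}

\begin{proof}
Let $\sN_M$ be the category of presheaves of spectra on $\sO_M$. By Lemma
\ref{wall}, $M$ is of type FP if and only if the constant presheaf $S$ is
compact in $\sN_M$. Let $\iota\colon\sN_M\rtarr G\sS_M$ be the colimit
preserving functor that takes the presheaf represented by $x$ to $S^x$. It
preserves compact objects. Since $M$ is the colimit of the orbits over it,
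$\iota S\htp S_M$. It remains to show that $N\in\sN_M$ is compact if $\iota N$
is compact.

The orbits of type $H$ span a full subcategory of $\sO_M$ that is equivalent to
the groupoid $M(H)$. Let $j$ be its inclusion. Then
$\bPhi^H\iota N\htp j^*N$, since both sides preserve colimits and they agree
naturally on representable presheaves.

We induct on a finitely generated family $\sF$ that supports $\iota N$, using
Lemma \ref{fg}(ii). If $\sF$ is empty, then $N\htp *$. Otherwise, let $H$ be
maximal in $\sF$. By Lemma \ref{stratum}(i), $j^*N$ is compact, hence so is its
left Kan extension $j_!j^*N$. This presheaf vanishes on orbits whose type is not
subconjugate to $H$, and it agrees with $N$ on $M(H)$. Let $N'$ be the cofiber
of $j_!j^*N\rtarr N$. Then $\iota N'$ is compact and is supported on the family
obtained by deleting the conjugates of $H$ from $\sF$. By Lemma \ref{fg}(i) and
induction, $N'$ is compact. Therefore $N$ is compact.
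\end{proof}

In particular, type FP passes to subgroups and to fixed point sets.

\begin{proof}[Proof of Theorem \ref{exist}]
Suppose that the fibers are of type FP. For a pullback $f'$ of $f$, we may test
whether $\Nm$ is an equivalence over orbits $G/H\rtarr B'$. There it is the norm
map of an $H$-space of type FP, so Propositions \ref{CW} and \ref{FP} apply.
Thus $D_f$ is a Wirthm\"uller object.

Conversely, let $C$ be a Wirthm\"uller object. Pulling back along
$G/G_b\rtarr B$, we see that $r_*\colon G_b\sS_M\rtarr G_b\sS_*$ preserves
wedges. Hence so does $[S_M,-]=\pi_0^{G_b}r_*$, so $S_M$ is compact and $M$ is
of type FP. Pulling back along $f$ itself, we find that
\[ D_f=\pi_{1*}\Delta_!S_A\htp\pi_{1!}(\Delta_!S_A\sma\pi_2^*C)\htp C.
\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Filter $M$ by subcomplexes $\emptyset=M_0\subset\cdots\subset M_k=M$, adjoining
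all cells of one type at each step and taking larger isotropy groups first. Let
$N_i\in\sN_M$ be the suspension presheaf of $M_i\rtarr M$, so that $N_k=S$.
Suppose that $N_{i-1}$ is compact and that the new cells have type $H$. With $j$
as above, $N_i/N_{i-1}\htp j_!X$ for a cell spectrum $X$ over $M(H)$ whose cells
have bounded dimension. Since $M_i^H=M^H$, the pullback of $X$ to $M^H$ is the
cofiber of a map $\Phi^H\iota N_{i-1}\rtarr S_{M^H}$ between compact objects. By
Lemmas \ref{type}(ii) and \ref{wall}, $X$ is compact. Therefore $N_i$ is
compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bare}]
If $B$ is a point, then $f_*$ preserves wedges, so the fiber is of type FP. In
either case, $D=D_f$ is a Wirthm\"uller object. Passing to right adjoints gives
a natural isomorphism $F(D,f^*W)\cong C^{-1}\sma f^*W$ on homotopy categories.
In particular, $D^\vee=F(D,S_A)$ is equivalent to $C^{-1}$, and $F(D,r^*W)$
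preserves wedges in the $G$-spectrum $W$. The canonical map
$D^\vee\sma r^*W\rtarr F(D,r^*W)$ is an equivalence for dualizable $W$, and it
is therefore an equivalence for all $W$.

Let $x\in A^H$ and let $\sF$ be the family of subgroups of $G$ that contain no
conjugate of $H$. Take $W=\tilde E\sF\sma T$ for a nonequivariant spectrum $T$,
and pass to $H$-fixed points of the fiber at $x$. By Lemma \ref{stratum}(iii),
the resulting equivalence is the map
\[ \Phi^HD^\vee_x\sma T\rtarr F(\Phi^HD_x,T) \]
that is induced by evaluation. Thus $\Phi^HD_x$ is dualizable, and its dual is
the sphere $\Phi^HD_x^\vee$. It follows that the evaluation map
$D^\vee\sma D\rtarr S_A$ is an equivalence on all geometric fixed points. Hence
$D\htp C$.
\end{proof}

The last two lemmas of this section are known; see
\cite[Theorem 4.2.9]{HKK1} and \cite{Klein}. We include proofs that apply to
all spaces of type FP. For an invertible spectrum $P$ over a space $T$, let
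$w(P)\in H^1(T;\bZ/2)$ be its orientation character.

\begin{lem}\label{PhiD}
If $M$ is of type FP, then $\Phi^HD_M\htp D_{M^H}$ for every $H$.
\end{lem}

\begin{proof}
We may assume that $H=G$. For $Y\in G\sS_M$, Lemma \ref{stratum}(iii) gives
\[ \pi_0\Phi^Gr_*Y=\colim_V[S_M,S^V\sma Y]\cong[S_{M^G},\Phi^GY]
=\pi_0r_*\Phi^GY. \]
Thus the canonical map $\Phi^Gr_*\rtarr r_*\Phi^G$ is an equivalence. Checking
on fibers, so is $\Phi^G\pi_{1*}\rtarr\pi_{1*}\Phi^G$. Since $\Phi^G$ commutes
with $\Delta_!$, the conclusion follows.
\end{proof}

\begin{lem}\label{klein}
A space $T$ of type FP is a Poincar\'e space if and only if $D_T$ is invertible,
and then $w(T)=w(D_T)$.
\end{lem}

\begin{proof}
We may assume that $T$ is connected. By the Yoneda lemma, $\Nm^{-1}$ is the cap
product with an element of $\pi_0r_!D_T$. If $D_T$ is invertible, then
$H\bZ\sma D_T\htp\Sigma^{-n}H\bZ^w$ with $w=w(D_T)$, and the case $Y=HL$ of
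Proposition \ref{CW} is Poincar\'e duality.

Conversely, a fundamental class gives a natural map
\[ r_*Y\rtarr r_!(Y\sma_{H\bZ}\Sigma^{-n}H\bZ^w) \]
for $H\bZ$-modules $Y$ over $T$. It is an equivalence for $Y=HL$. Both sides
lower connectivity by a bounded amount, so it is an equivalence for all $Y$ that
are bounded below. For $Y=H\bZ\sma S^x$, it reads
$H\bZ\sma(D_T)_x\htp\Sigma^{-n}H\bZ$. Since $D_T$ is compact, $(D_T)_x$ is
bounded below, and it is therefore a sphere.
\end{proof}

\section{A compactness criterion for $G$-spectra}

For a complex character $\chi$ of a compact Lie group $Q$, let
$e(\chi)\in H^2(BQ;\bZ)$ be its Euler class. For a nontrivial elementary Abelian
$p$-group $E$, let $\varepsilon$ be the product of the $e(\chi)$ over the
nontrivial characters of $E$. Then $p\varepsilon=0$, and $\varepsilon$ restricts
to zero on every proper subgroup. Its mod $p$ reduction is not nilpotent.

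\begin{lem}\label{euler}
Let $Q$ be a nontrivial compact Lie group, and let $X\in\sS_{BQ}$ have compact
pullback to $BQ'$ for every proper subgroup $Q'$. If $Q$ is an elementary
Abelian $p$-group, assume also that $\varepsilon^{-1}H^*(X;\bF_p)=0$. Then $X$
is compact.
\end{lem}

\begin{proof}
By Lemma \ref{type}(ii), $X$ is bounded below and has finite type. Let $L$ run
through the finitely generated $\pi_0Q$-modules. Each $H^q(X;L)$ is a finitely
generated Abelian group. By Lemma \ref{wall}, it suffices to show that these
groups vanish above a degree that is independent of $L$. If $U$ is a finite
$Q$-CW complex without fixed points, then $U_+\sma X$ is compact, so the groups
$H^q(U_+\sma X;L)$ do vanish above such a degree.

Suppose that $Q$ is not Abelian. The manifold $U$ of complete flags in a
faithful unitary representation has no fixed points. By the splitting principle,
$H^q(X;L)$ injects into $H^q(U_+\sma X;L)$, and we are done.

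Now suppose that $Q$ is Abelian. Take $U$ to be the unit circle of a nontrivial
character $\chi$. The Gysin sequence shows that
\[ e(\chi)\colon H^q(X;L)\rtarr H^{q+2}(X;L) \]
is bijective for $q>n(\chi)$, where $n(\chi)$ is independent of $L$. There are
three cases.

If $Q$ is infinite, choose $\chi$ of infinite order. Since
$e(\chi^k)=ke(\chi)$, multiplication by any $k\geq 1$ is bijective on $H^q(X;L)$
for sufficiently large $q$. By periodicity, it is bijective for all $q>n(\chi)$.
These groups are divisible and finitely generated, hence zero.

If $Q$ is finite but not elementary, it has a character $\chi$ of order $ab$
with $a,b>1$. The class $e(\chi^a)e(\chi^b)=ab\,e(\chi)^2$ is zero, and it acts
bijectively above a degree that is independent of $L$. The groups therefore
vanish above that degree.

If $Q$ is an elementary Abelian $p$-group, then $\varepsilon$ acts bijectively
above a degree that is independent of $L$, so it suffices to show that
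$\varepsilon^{-1}H^*(X;L)=0$. This holds when $L$ is a finite $p$-group, because
$L$ then has a filtration with quotients $\bF_p$. Applying this to the kernel
and cokernel of $p\colon L\rtarr L$, we see that $p$ acts bijectively on
$\varepsilon^{-1}H^*(X;L)$ in general. Since $p\varepsilon=0$, this group is
zero.
\end{proof}

\begin{prop}\label{criterion}
A $G$-spectrum $Y$ is compact if it satisfies the following conditions.
\begin{enumerate}[(a)]
\item $Y$ is supported on a finitely generated family of proper subgroups.
\item The restriction of $Y$ to every proper subgroup is compact.
\item If $K$ is normal in $G$ and $G/K$ is a nontrivial elementary Abelian
$p$-group, then $\varepsilon^{-1}H^*(\bPhi^KY;\bF_p)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on the family $\sF$ in (a). There is nothing to prove if it is empty.
Otherwise, let $H$ be maximal in $\sF$ and let $X=\bPhi^HY\in\sS_{BWH}$. Let
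$Q\subset WH$ be a subgroup whose preimage $\tilde Q\subset NH$ is proper in $G$.
By (b) and Lemma \ref{stratum}(i), applied to $\tilde Q$, the pullback of $X$ to
$BQ$ is compact. If $H$ is not normal, we may take $Q=WH$, so $X$ is compact. If
$H$ is normal, we may take $Q$ to be any proper subgroup of $G/H$, so $X$ is
compact by (c) and Lemma \ref{euler}.

Choose $Z\rtarr Y\vee\Sigma Y$ as in Lemma \ref{stratum}(ii), and let $Y'$ be
its cofiber. Condition (c) holds for cells of proper type, since the $K$-fixed
points of such an orbit form a finite $G/K$-set without fixed points. Thus $Z$,
and therefore $Y'$, satisfies (b) and (c). The restriction of $Y'$ to $H$ is
compact and $\Phi^HY'\htp *$. By Lemma \ref{fg}(i), this restriction is
supported on a family generated by finitely many proper subgroups of $H$. These
subgroups, together with the maximal members of $\sF$ that are not conjugate to
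$H$, generate a family that supports $Y'$. It is finitely generated and strictly
smaller than $\sF$. By induction $Y'$ is compact, hence so is $Y$.
\end{proof}

\section{Thom classes and orientation characters}

In this section, $E$ is a nontrivial elementary Abelian $p$-group and $M$ is an
$E$-space. The functor $Y\mapsto\bPhi^eY$ from $E\sS_M$ to $\sS_{M_{hE}}$ is
pullback along $EE\times M\rtarr M$. Its right adjoint is lax symmetric monoidal
and commutes with pullback in $M$. For a local system $L$ of $\bF_p$-vector
spaces on $M_{hE}$, let $b(L)\in E\sS_M$ be the value of this right adjoint on
$HL$, and define
\[ H_E^*(Y;L)=[Y,b(L)]^*=H^*(\bPhi^eY;L)\qquad\text{and}\qquad
t(L)=\Phi^Eb(L). \]
The restriction of $t(L)$ to a component $M_0$ of $M^E$ is an additive functor
of the restriction of $L$ to $M_0\times BE$.

Let $V$ be the sum of the nontrivial complex characters of $E$. Then
$\tilde E\sP=\colim_kS^{kV}$. The Thom isomorphism identifies $S^V\sma b(L)$ with
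a suspension of $b(L)$, and it identifies the map induced by $S^0\rtarr S^V$ with
multiplication by $\varepsilon$. Therefore $\Phi^E$ induces a natural
multiplicative map
\[ \lambda\colon\varepsilon^{-1}H_E^*(Y;L)\rtarr[\Phi^EY,t(L)]^*, \]
which is compatible with pullback in $M$. By Lemma \ref{stratum}(iii),
\emph{$\lambda$ is an isomorphism when $Y$ is compact}. This is the localization
theorem. When $M=*$, we write $R=t(\bF_p)$. Its coefficient ring
$R^*=\varepsilon^{-1}H^*(BE;\bF_p)$ is nonzero.

The fibers of a compact object need not be compact. The next result tells us
when they nevertheless satisfy the localization theorem.

\begin{prop}\label{key}
Let $S_M$ and $P$ be compact in $E\sS_M$, and suppose that $\Phi^eP$ and
$\Phi^EP$ are invertible. Let $x\in M^E$, and let $M_0$ be its path component in
$M^E$. Consider the following statements.
\begin{enumerate}[(a)]
\item $\lambda\colon\varepsilon^{-1}H_E^*(P_x;\bF_p)\rtarr[\Phi^EP_x,R]^*$ is an
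isomorphism.
\item $w(\Phi^eP)$ and $w(\Phi^EP)$ agree on $M_0$.
\item $w(\Phi^EP)$ vanishes on the kernel of $\pi_1(M_0,x)\rtarr\pi_1(M,x)$.
\end{enumerate}
If $p=2$, then (a) holds. If $p$ is odd, then the three statements are
equivalent.
\end{prop}

\begin{proof}
We may replace $M$ by the path component of $x$, which is $E$-invariant. Let
$P'$ be the restriction of $\Phi^EP$ to $M_0$. Let $o$ and $o'$ be the mod $p$
orientation systems of $\bPhi^eP$ on $M_{hE}$ and of $P'$ on $M_0$. Since $E$ is
a $p$-group, it acts trivially on the line $o_x$. Thus both $o$ and $o'$ may be
viewed as local systems on $M_0\times BE$ that are pulled back from $M_0$.

Let $U\in H_E^*(P;o)$ be the Thom class, and let
\[ u=\lambda(U)|_{M_0}\in[P',t(o)]^*. \]
The source and target in (a) are free $R^*$-modules of rank one, the source is
generated by $U_x$, and $\lambda(U_x)=u_x$. Therefore (a) holds if and only if
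$u_x$ is a generator.

Suppose that $p$ is odd and that (a) holds. The class $u_x$ is the restriction
of a class over $M_0$, so it is fixed by $\pi_1(M_0,x)$. That group acts on
$[P'_x,t(o)_x]^*$ by the product of the signs $w(\Phi^eP)$ and $w(\Phi^EP)$.
Since $u_x\neq-u_x$, the product is trivial. This proves (b), and clearly (b)
implies (c).

Now suppose that $p=2$ or that (c) holds. Let $\pi=\pi_1(M_{hE},x)$ and let
$\Gamma$ be the image of $\pi_1(M_0,x)\times E\rtarr\pi$. The kernel of this
homomorphism is the kernel that appears in (c). Our assumption therefore
implies that $L_0=o'\otimes o^{-1}$ is a $\Gamma$-module. Let
\[ L=\bF_p[\pi]\otimes_{\bF_p[\Gamma]}L_0. \]
This is a local system on $M_{hE}$ whose restriction to $M_0\times BE$ contains
$L_0$ as a direct summand.

Multiplication by $U$ is an isomorphism
$H_E^*(S_M;L)\rtarr H_E^*(P;L\otimes o)$. We invert $\varepsilon$ and apply the
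localization theorem to the compact objects $S_M$ and $P$. The resulting
isomorphism is a product over the components of $M^E$, so multiplication by $u$
is an isomorphism
\[ [S_{M_0},t(L)]^*\rtarr[P',t(L\otimes o)]^*. \]
This map is natural for maps of local systems on $M_0\times BE$. Passing to the
direct summand $L_0$, we conclude that multiplication by $u$ is an isomorphism
\[ [S_{M_0},t(L_0)]^*\rtarr[P',t(o')]^*. \]

Regard $Ho'$ as an $E$-spectrum over $M_0$ by inflation. Applying $\Phi^E$ to
its unit map to $b(o')$ gives a map $Ho'\rtarr t(o')$, which on fibers is the
unit $H\bF_p\rtarr R$. It carries the Thom class of $P'$ to a class
$U'\in[P',t(o')]^*$ such that $U'_x$ is a generator. By the last isomorphism,
$U'=au$ for some $a$. Then $U'_x=a_xu_x$, so $u_x$ is a generator. This proves
(a).
\end{proof}

\section{Proof of the Wirthm\"uller isomorphism theorem}

We prove a recognition theorem for all invertible parametrized $G$-spectra and
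then apply it to $D_M$. When $M$ is a point, it reduces to the standard fact that
a compact $G$-spectrum with invertible geometric fixed points is invertible
\cite{FLM}. That fact holds because the $\Phi^H$ preserve duals and detect
equivalences, and we use it below.

\begin{thm}\label{invert}
Let $M$ be a $G$-space of type FP. Let $P\in G\sS_M$ be compact, and suppose that
$\Phi^HP$ is invertible for every $H$. Then the following conditions are
equivalent, where $K\subset H$ runs through the pairs of subgroups with $K$
normal of odd prime index in $H$.
\begin{enumerate}[(1)]
\item $P$ is invertible.
\item $w(\Phi^KP)$ restricts to $w(\Phi^HP)$ on $M^H$.
\item $w(\Phi^HP)$ vanishes on the loops in $M^H$ that are contractible in
$M^K$.
\end{enumerate}
\end{thm}

\begin{proof}
For such a pair, $S_{M^K}$ and $\Phi^KP$ are compact in $(H/K)\sS_{M^K}$, so
Proposition \ref{key} applies to them. It shows that (2) and (3) are equivalent.
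If (1) holds, then the fibers of $\Phi^KP$ are invertible, hence compact, so they
satisfy the localization theorem. Proposition \ref{key} then gives (2).

Assume (2). The hypotheses pass to subgroups, and there is no infinite
decreasing sequence of closed subgroups. We may therefore assume inductively that
the restriction of $P$ to every proper subgroup is invertible. It remains to show
that the $G$-spectrum $P_x$ is invertible for $x\in M^G$. Its geometric fixed
points are invertible, so it suffices to show that it is compact.

\smallskip
\emph{Step 1. After smashing $P$ with a representation sphere, there is a map
$S^k\rtarr P_x$ whose cofiber is supported on a finitely generated family of
proper subgroups.}

Let $i\colon M^G\rtarr M$ be the inclusion. Let $P_0\in G\sS_{M^G}$ be the
inflation of $\Phi^GP$. It is compact, its fiber at $x$ is a sphere $S^k$ with
trivial action, and $\Phi^HP_0\htp\Phi^GP$ for every $H$. The object $i_!P_0$ is
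compact and $\Phi^Gi_!P_0\htp\Phi^GP$. By Lemma \ref{stratum}(iii), this
equivalence is induced by a map $v\colon i_!P_0\rtarr S^V\sma P$ for some $V$
with $V^G=0$. Replacing $P$ by $S^V\sma P$ affects neither the hypotheses nor the
conclusion, so we may assume that $V=0$.

The cofibers of $v$ and of the counit $i_!S_{M^G}\rtarr S_M$ are compact and are
annihilated by $\Phi^G$. By Lemma \ref{fg}(i), both are supported on a finitely
generated family $\sF$ of proper subgroups. Let $H\notin\sF$, and let
$j\colon M^G\rtarr M^H$ be the inclusion. Then $j_!S_{M^G}\rtarr S_{M^H}$ is an
equivalence, so the fiber $T$ of $j$ over $x$ is acyclic.

Consider the unit $\eta\colon\Phi^GP\rtarr j^*j_!\Phi^GP$. At $x$, it is the
inclusion of a fiber in the Thom spectrum of the pullback of $\Phi^GP$ to $T$.
Since $T$ is acyclic, this pullback is orientable, and the Thom isomorphism shows
that $\eta_x$ is a homology isomorphism. Its source and target are bounded below,
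so it is an equivalence. Let $\tilde v\colon P_0\rtarr i^*P$ be the adjoint of
$v$. Then
\[ \Phi^H\tilde v\htp j^*(\Phi^Hv)\circ\eta, \]
and $\Phi^Hv$ is an equivalence because $H\notin\sF$. Therefore the cofiber $Y$
of $\tilde v_x\colon S^k\rtarr P_x$ is supported on $\sF$.

\smallskip
\emph{Step 2. The cofiber $Y$ is compact.}

We verify the conditions of Proposition \ref{criterion}. Condition (a) is Step 1,
and (b) holds by the induction hypothesis. For (c), let $E=G/K$ be a nontrivial
elementary Abelian $p$-group. If $p$ is odd, apply (2) along a chain of subgroups
from $K$ to $G$, each of index $p$ in the next. This shows that $w(\Phi^KP)$
restricts to $w(\Phi^GP)$ on $M^G$. Thus, for any $p$, Proposition \ref{key}
applies to the $E$-spectrum $\Phi^KP$ over $M^K$ and shows that $\lambda$ is an
isomorphism for $\Phi^KP_x$. It is also an isomorphism for $S^k$, hence for
$\Phi^KY$. In the last case its target is zero, since $\Phi^GY\htp *$. This
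proves (c).

Thus $Y$ is compact, and therefore $P_x$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exist}, $f$ has a Wirthm\"uller object if and only if (i) holds
for every fiber, and that object is then $D_f$. Since $D_f$ commutes with base
change, it is invertible if and only if $D_M\in G_b\sS_M$ is invertible for every
fiber $M$.

Fix a fiber $M$ of type FP. By Propositions \ref{CW} and \ref{FP}, $D_M$ is
compact. By Lemmas \ref{PhiD} and \ref{klein}, condition (ii) holds if and only if
every $\Phi^HD_M$ is invertible, and then $w(\Phi^HD_M)=w(M^H)$. In particular,
(ii) is necessary. Given (ii), we apply Theorem \ref{invert} with $P=D_M$. Its
three equivalent conditions are the invertibility of $D_M$, condition (iii$'$),
and condition (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel et al., \emph{Seminar on transformation groups}, Annals
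of Mathematics Studies 46, Princeton University Press, 1960.

\bibitem{Bredon} G. E. Bredon, Fixed point sets of actions on Poincar\'e duality
spaces, \emph{Topology} 12 (1973), 159--175.

\bibitem{CS} T. Chang and T. Skjelbred, Group actions on Poincar\'e duality
spaces, \emph{Bull. Amer. Math. Soc.} 78 (1972), 1024--1026.

\bibitem{Chouinard} L. G. Chouinard, Projectivity and relative projectivity over
group rings, \emph{J. Pure Appl. Algebra} 7 (1976), 287--302.

\bibitem{Cn} B. Cnossen, Twisted ambidexterity in equivariant homotopy theory,
\emph{J. Topol.} 19 (2026), e70083; arXiv:2303.00736.

\bibitem{CW} S. R. Costenoble and S. Waner, \emph{Equivariant ordinary homology
and cohomology}, Lecture Notes in Mathematics 2178, Springer, 2016.

\bibitem{tDP} T. tom Dieck and T. Petrie, Homotopy representations of finite
groups, \emph{Publ. Math. IH\'ES} 56 (1982), 129--169.

\bibitem{FLM} H. Fausk, L. G. Lewis, Jr., and J. P. May, The Picard group of
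equivariant stable homotopy theory, \emph{Adv. Math.} 163 (2001), 17--33.

\bibitem{HKK1} K. Hilman, D. Kirstein, and C. Kremer, Parametrised Poincar\'e
duality and equivariant fixed points methods, arXiv:2405.17641.

\bibitem{HKK2} K. Hilman, D. Kirstein, and C. Kremer, Equivariant Poincar\'e
duality for cyclic groups of prime order and the Nielsen realisation problem,
\emph{Trans. Amer. Math. Soc. Ser. B} 13 (2026), 579--607.

\bibitem{Hu} P. Hu, \emph{Duality for smooth families in equivariant stable
homotopy theory}, Ast\'erisque 285, 2003.

\bibitem{Illman} S. Illman, The equivariant triangulation theorem for actions of
compact Lie groups, \emph{Math. Ann.} 262 (1983), 487--501.

\bibitem{Jaw} J. Jaworowski, Extensions of $G$-maps and Euclidean $G$-retracts,
\emph{Math. Z.} 146 (1976), 143--148.

\bibitem{Jones} L. Jones, The converse to the fixed point theorem of P. A. Smith:
I, \emph{Ann. of Math.} 94 (1971), 52--68.

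\bibitem{Khan} Q. Khan, Countable approximation of topological $G$-manifolds:
compact Lie groups $G$, arXiv:1708.08094.

\bibitem{Klein} J. R. Klein, The dualizing spectrum of a topological group,
\emph{Math. Ann.} 319 (2001), 421--456.

\bibitem{Krause} A. Krause, The Picard group in equivariant homotopy theory via
stable module categories, arXiv:2008.05551.

\bibitem{Kr} C. Kremer, Characterisation of equivariant Poincar\'e duality spaces,
arXiv:2612.05708.

\bibitem{LMS} L. G. Lewis, Jr., J. P. May, and M. Steinberger, \emph{Equivariant
stable homotopy theory}, Lecture Notes in Mathematics 1213, Springer, 1986.

\bibitem{Lueck} W. L\"uck, \emph{Transformation groups and algebraic $K$-theory},
Lecture Notes in Mathematics 1408, Springer, 1989.

\bibitem{MS1} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory},
arXiv preprint, version of November 2004.

\bibitem{MS2} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory},
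Mathematical Surveys and Monographs 132, American Mathematical Society, 2006.

\bibitem{Neeman} A. Neeman, The Grothendieck duality theorem via Bousfield's
techniques and Brown representability, \emph{J. Amer. Math. Soc.} 9 (1996),
205--236.

\bibitem{Quillen} D. Quillen, The spectrum of an equivariant cohomology ring: I,
\emph{Ann. of Math.} 94 (1971), 549--572.

\bibitem{Wall} C. T. C. Wall, Finiteness conditions for CW-complexes,
\emph{Ann. of Math.} 81 (1965), 56--69.

\end{thebibliography}

\end{document}
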